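\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmint}{Theorem}
\newtheorem{conjint}[thmint]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}

\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\MNA}{M^{\mathrm{NA}}}
\newcommand{\JNA}{J^{\mathrm{NA}}}

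\begin{document}

\title[K-stability for all polarizations]
{K-stability for all polarizations does not imply uniform K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 3$ we construct a projective klt pair which is K-stable for every ample polarization and uniformly K-stable for none. So for klt pairs the gap between the two notions cannot be removed by taking the polarization generic. The examples are finite quotients of toric pairs, and for none of their polarizations does the toric constant scalar curvature equation have a solution. In dimension three the Picard number is two, which is the least possible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Yau-Tian-Donaldson conjecture~\cite{Yau93,Tian97,Don02} predicted that a polarized manifold $(X,L)$ carries a constant scalar curvature K\"ahler (cscK) metric in $c_1(L)$ exactly when it is K-polystable. J. Ross and R. Thomas~\cite{RosTho11} and T. Collins and G. Sz\'ekelyhidi~\cite{ColSze18} carried K-stability over to Sasakian manifolds. C. van Coevering and C. Tipler~\cite{vCTip15} then proved that K-polystability is sufficient for small deformations of a constant scalar curvature Sasakian structure, as G. Sz\'ekelyhidi~\cite{Sze10} had done in the K\"ahler case.

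Globally one needs more. By the work of S. Boucksom and M. Jonsson~\cite{BJ25}, T. Darvas and K. Zhang~\cite{DZ25} and A. Trusiani~\cite{Tru26}, existence of a cscK metric is equivalent to a \emph{uniform} version of K-stability. See~\cite{JubPan26} for Sasakian manifolds. The conjecture in its original form was disproved by J. Liu~\cite{Liu26}.

It remains to understand how often the original condition gives the wrong answer. A mechanism for its failure was pointed out by V. Apostolov, D. Calderbank, P. Gauduchon and C. T{\o}nnesen-Friedman~\cite{ACGT08}. The Futaki invariants of a family of degenerations are the values of a polynomial at rational points, and the polynomial may be positive at these points while having an irrational double root. But having a double root is a codimension one condition, which one expects to disappear when $L$ is moved. Moreover, the stability threshold of~\cite{BJ23} is a continuous function on the ample cone, and it is natural to picture its zero set as a wall between stable and unstable classes. This suggests the following repair of the conjecture. We state it for Kawamata log terminal (klt) pairs, the usual setting of the algebraic theory.

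\begin{conjint}\label{conj:generic}
Let $(X,\Delta)$ be a projective klt pair. Then the rational ample classes which are K-stable but not uniformly K-stable form a nowhere dense subset of the ample cone.
\end{conjint}

When $X$ has Picard number one there are no such classes at all. This follows from~\cite{BHJ17} if $K_X+\Delta$ is nef, and from the theorem of Y. Liu, C. Xu and Z. Zhuang~\cite{LXZ22} otherwise. We show that already for Picard number two the conjecture fails as badly as it can.

\begin{thmint}\label{thmint:main}
For every $n\geq 3$ there is a projective klt pair $(X,\Delta)$ of dimension $n$ and Picard number $n-1$ with the following property. For every ample $\Q$-line bundle $L$ on $X$, the polarized pair $(X,\Delta;L)$ is K-stable and is not uniformly K-stable. The coefficients of $\Delta$ are of the form $1-\frac1m$.
\end{thmint}

K-stability is proved here for all test configurations. Pairs which are K-stable but not uniformly K-stable for a particular polarization were found earlier by M. Hattori~\cite{Hat21}. What is new in Theorem~\ref{thmint:main} is that this happens on an open set of polarizations, and indeed on all of them. The obstruction is also seen by the metrics.

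\begin{thmint}\label{thmint:metric}
The pair $(X,\Delta)$ is the quotient of a toric pair by $(\Z/2)^n$. For no ample $L$ on $X$ does the toric cscK equation, with the cone angles prescribed by $\Delta$, have a solution on the polytope of $L$.
\end{thmint}

The proof starts from the observation, due to R. Dervan and E. Legendre~\cite{DerLeg23} and to Boucksom and Jonsson~\cite{BJ23}, that Futaki invariants can be expressed through derivatives of the polarization in the canonical direction. For a toric pair the Futaki invariant of a convex function is the rate of change of its mean value on the moment polytope. We build a family of polytopes along which the mean value of $\max(|x|-1/\sqrt5,0)$ is constant, while that of every other symmetric convex function increases. Constancy is a finite linear system, which we solve by cutting many shallow facets. Each new facet would normally add a direction to the ample cone and spoil the result. We prevent this by a ruler construction which forces the position of every facet.

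We do not settle Conjecture~\ref{conj:generic} for smooth $X$ with $\Delta=0$, nor for orbifolds. The ruler construction makes $X$ non-$\Q$-factorial, so the links of the cones over our examples are not smooth Sasakian manifolds. Also, Theorem~\ref{thmint:metric} concerns torus invariant metrics only.

Section~\ref{sec:background} recalls the definitions. In Section~\ref{sec:def-stab} we reduce K-stability to the study of a function of one variable, and in the final section we construct the examples.

\section{Background on K-stability and toric pairs}\label{sec:background}

\subsection{K-stability for pairs}

We work over $\C$ and follow~\cite{BHJ17}, where details can be found. Let $(X,\Delta)$ be a projective klt pair of dimension $n$ and $L$ an ample $\Q$-line bundle. Put
\[ S=-n\frac{(K_X+\Delta)\cdot L^{n-1}}{L^n}. \]
Test configurations $(\cX,\cL)$ will always be normal and ample, and compactified over $\PP^1$. If $\cD$ is the closure of $\Delta\times\C^*$, the Donaldson-Futaki invariant is
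\begin{equation}\label{eq:DF}
\DF(\cX,\cL)=\frac{1}{L^n}\Bigl((K_{\cX/\PP^1}+\cD)\cdot\cL^n+\frac{S}{n+1}\cL^{n+1}\Bigr).
\end{equation}
The invariant $\MNA(\cX,\cL)$ is given by the same formula with $\cD$ replaced by $\cD+\cX_{0,\mathrm{red}}-\cX_0$.

A test configuration defines a multiplicative, linearly bounded filtration $F^\bullet$ of the spaces $R_k=H^0(X,kL)$, for $k$ sufficiently divisible. The jumping numbers on $R_k$, divided by $k$, equidistribute to the \emph{Duistermaat-Heckman measure}. The maximum of its support minus its barycenter is denoted $\JNA(\cX,\cL)$.

\begin{defn}
The polarized pair $(X,\Delta;L)$ is \emph{K-stable} if $\DF>0$ for every non-trivial test configuration. It is \emph{uniformly K-stable} if there is an $\epsilon>0$ with $\MNA\geq\epsilon\JNA$ for every test configuration.
\end{defn}

\begin{prop}[\cite{BHJ17}]\label{prop:BHJ}
Let $(\cX,\cL)$ be a test configuration.
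\begin{enumerate}
\item $\MNA\leq\DF$, with equality if $\cX_0$ is reduced.
\item Normalized base change of degree $e$ multiplies $\MNA$ and $\JNA$ by $e$. If $e$ is sufficiently divisible, the new central fiber is reduced.
\item The maximum of the support of the Duistermaat-Heckman measure is rational.
\item $\JNA=0$ if and only if $(\cX,\cL)$ is trivial.
\end{enumerate}
\end{prop}

Let a finite group $\Gamma$ act faithfully on a klt pair $(Z,\Delta_Z)$, and let $\pi:Z\rightarrow X=Z/\Gamma$ be the quotient. The formula $K_Z+\Delta_Z=\pi^*(K_X+\Delta)$ defines a klt pair $(X,\Delta)$. If a prime divisor of $Z$ has coefficient $1-\beta$ in $\Delta_Z$ and ramification index $e$, its image has coefficient $1-\beta/e$ in $\Delta$.

\begin{lem}\label{lem:quotient}
The test configurations of $(X,L)$ are the quotients of the $\Gamma$-equivariant test configurations of $(Z,\pi^*L)$. Passing to the quotient preserves $\MNA$ and $\JNA$.
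\end{lem}
\begin{proof}
Given $\cX$, let $\cZ$ be its normalization in the function field of $Z\times\PP^1$, with the pulled back polarization. Then $\cX=\cZ/\Gamma$. By the Hurwitz formula $K_{\cX}+\cD+\cX_{0,\mathrm{red}}$ pulls back to the corresponding divisor on $\cZ$. Both invariants are intersection numbers divided by $L^n$ (see~\cite{BHJ17}), so they agree by the projection formula.
\end{proof}

\subsection{Toric pairs}\label{subsec:toric}

Let $Z$ be a projective toric variety with fan $\Sigma$. We do not assume that $\Sigma$ is simplicial. Ample $\Q$-line bundles on $Z$ correspond to rational polytopes
\[ \Pi=\{q\in\R^n\ :\ \langle\nu_\Phi,q\rangle\leq\lambda_\Phi\text{ for all }\Phi\} \]
with normal fan $\Sigma$, up to translation. Here $\Phi$ runs over the facets, $\nu_\Phi$ is the primitive outer normal, and the $\lambda_\Phi$ are the \emph{support numbers}. Let $D_\Phi$ be the toric divisors and consider
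\[ \Delta_Z=\sum_\Phi(1-\beta_\Phi)D_\Phi,\qquad \beta_\Phi\in(0,1)\cap\Q. \]
If $-(K_Z+\Delta_Z)=\sum\beta_\Phi D_\Phi$ is $\Q$-Cartier, then $(Z,\Delta_Z)$ is klt and we call it a \emph{toric pair}.

Let $d\mu$ be Lebesgue measure, and $d\sigma$ the measure on each facet normalized by its lattice. For $f$ continuous on $\Pi$, Donaldson's functional is
\begin{equation}\label{eq:F}
\cF(f)=\frac{1}{\Vol\Pi}\Bigl(\sum_\Phi\beta_\Phi\int_\Phi f\,d\sigma-S\int_\Pi f\,d\mu\Bigr).
\end{equation}
It vanishes on constants. A rational piecewise linear convex function $f$ defines a toric test configuration, and by~\cite[Sect.~4.2]{Don02} (see also~\cite{BHJ17})
\begin{equation}\label{eq:toric-tc}
\MNA=\cF(f),\qquad \JNA=\frac{1}{\Vol\Pi}\int_\Pi f\,d\mu-\min f.
\end{equation}

Suppose $\Pi_\tau$ is a family of polytopes with fan $\Sigma$ whose support numbers satisfy $\beta_\Phi=\kappa\dot\lambda_\Phi$ for some $\kappa>0$, where a dot denotes $\partial/\partial\tau$. Thus the polarization moves in the direction $-(K_Z+\Delta_Z)$. Then for $f$ continuous on $\R^n$ and independent of $\tau$, (\ref{eq:F}) reads
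\begin{equation}\label{eq:derivative}
\cF(f)=\kappa\,\frac{d}{d\tau}\Bigl(\frac{1}{\Vol\Pi_\tau}\int_{\Pi_\tau}f\,d\mu\Bigr).
\end{equation}

A torus invariant K\"ahler metric on the open orbit is given by a smooth function $u$ on the interior of $\Pi$ with positive definite Hessian. Let $(u^{ij})$ be the inverse Hessian. Following~\cite{Don02}, we say that $u$ \emph{solves the toric cscK equation} if
\begin{equation}\label{eq:Abreu}
\int_\Pi\sum_{i,j}u^{ij}f_{ij}\,d\mu=\Vol(\Pi)\,\cF(f)\quad\text{for all convex }f\in C^\infty(\R^n).
\end{equation}
This is the weak form of Abreu's equation $-\sum (u^{ij})_{ij}=S$, together with the boundary conditions for cone angle $2\pi\beta_\Phi$ along $D_\Phi$.

\section{Degenerations and stability}\label{sec:def-stab}

\subsection{From test configurations to convex functions}

A test configuration of a toric pair need not be toric, and we need to know exactly when its invariant vanishes. We degenerate its filtration to a monomial one, in the manner of~\cite{WN12,Sze15,CodSto19}. The limit may fail to be finitely generated, so we use the following substitute for the Euler-Maclaurin formula.

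\begin{lem}\label{lem:trapezoid}
Let $G$ be a continuous concave function on a rational polytope $\Pi$. For $u\in k\Pi\cap\Z^n$ put $\theta(u)=1$ if $u$ is an interior point, and $\theta(u)=\frac12$ otherwise. Then for sufficiently divisible $k$
\[ \sum_{u\in k\Pi\cap\Z^n}\theta(u)G(u/k)\leq k^n\int_\Pi G\,d\mu+O(k^{n-2}). \]
\end{lem}
\begin{proof}
Some multiple of $\Pi$ has a triangulation by unimodular lattice simplices~\cite[Ch.~III]{KKMS73}. So $k\Pi$ is the union of a fixed number of simplices, each lattice equivalent to $\{l\geq q_1\geq\cdots\geq q_n\geq0\}$. Subdivide each of them by the hyperplanes $q_i\in\Z$ and $q_i-q_j\in\Z$.

These hyperplanes triangulate $\R^n$ by simplices of volume $1/n!$. Each lattice point is a vertex of $(n+1)!$ of them. By central symmetry, half of these lie on each side of any of the hyperplanes through that point. By concavity, the integral of $G(\cdot/k)$ over a small simplex is at least $1/(n+1)!$ times the sum of its values at the vertices. Adding up, each $u$ gets the weight $\theta(u)$, except for the $O(k^{n-2})$ points on faces of codimension two of the large simplices. Their weights are bounded.
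\end{proof}

\begin{prop}\label{prop:convex}
Let $(Z,\Delta_Z;L)$ be a polarized toric pair with polytope $\Pi$, and let $(\cZ,\cL)$ be any test configuration. Then there is a continuous convex function $f$ on $\Pi$ such that:
\begin{enumerate}
\item the Duistermaat-Heckman measure is the push-forward of $d\mu/\Vol\Pi$ by $-f$;
\item $\DF(\cZ,\cL)\geq\cF(f)$;
\item if equality holds in (ii), then for every facet $\Phi$
\[ -\int_\Phi f\,d\sigma=e_\Phi:=\frac{\cD_\Phi\cdot\cL^n}{n!}, \]
where $\cD_\Phi$ is the closure of $D_\Phi\times\C^*$.
\end{enumerate}
\end{prop}
\begin{proof}
Throughout, $k$ is large and sufficiently divisible. The space $R_k$ has a basis of monomials indexed by $k\Pi\cap\Z^n$. For $0\neq s\in R_k$ let $\ini(s)$ be the lexicographically largest exponent occurring in $s$, and set
\[ g_k(u)=\max\{\lambda\ :\ \ini(s)=u\text{ for some }s\in F^\lambda R_k\}. \]
A subspace has as many initial exponents as its dimension. So the $g_k(u)$ are the jumping numbers of the filtration on $R_k$. They are $O(k)$, and
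\[ g_{k+l}(u+v)\geq g_k(u)+g_l(v). \]
By superadditivity (see~\cite{BouChe11,WN12}) there is a bounded concave function $G$ on the interior of $\Pi$ with $g_k(u)\leq kG(u/k)$, such that $g_k(u)/k-G(u/k)\rightarrow0$ uniformly for $u/k$ in compact subsets of the interior. Since $\Pi$ is a polytope, $G$ extends continuously to $\Pi$~\cite[Theorem~10.3]{Roc70}. The inequality $g_k(u)\leq kG(u/k)$ persists on the boundary, as one sees by applying it to $lu+v$ with $v$ interior and letting $l\rightarrow\infty$. We take $f=-G$, and (i) follows.

Let $w_k=\sum_u g_k(u)$. Let $w_k^\Phi$ be the sum of the jumping numbers of the quotient filtration on $H^0(D_\Phi,kL)$, which is the filtration defined by $\cD_\Phi$. By Riemann-Roch (see~\cite{BHJ17})
\[ w_k=\frac{\cL^{n+1}}{(n+1)!}k^{n+1}-\frac{K_{\cZ/\PP^1}\cdot\cL^n}{2\,n!}k^n+O(k^{n-1}),\qquad
w_k^\Phi=e_\Phi k^n+O(k^{n-1}). \]
In particular $\cL^{n+1}/(n+1)!=\int_\Pi G\,d\mu$.

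After passing to a subsequence we may assume that the limits
\[ \gamma_\Phi=\lim_{k\rightarrow\infty} k^{-n}\sum_{u\in k\Phi\cap\Z^n}g_k(u) \]
exist. We claim that
\begin{equation}\label{eq:two-ineq}
\gamma_\Phi\leq\int_\Phi G\,d\sigma\quad\text{and}\quad\gamma_\Phi\leq e_\Phi.
\end{equation}
The first inequality follows from $g_k(u)\leq kG(u/k)$. For the second, note that the kernel of $R_k\rightarrow H^0(D_\Phi,kL)$ is spanned by the monomials with $u\notin k\Phi$. So its intersection with $F^\lambda R_k$ has dimension at most $\#\{u\notin k\Phi:g_k(u)\geq\lambda\}$. The image of $F^\lambda R_k$ then has dimension at least $\#\{u\in k\Phi:g_k(u)\geq\lambda\}$, and hence $w_k^\Phi\geq\sum_{u\in k\Phi}g_k(u)$.

By Lemma~\ref{lem:trapezoid} we have
\[\begin{split}
w_k&=\sum_u\theta(u)g_k(u)+\frac12\sum_\Phi\sum_{u\in k\Phi}g_k(u)+O(k^{n-1})\\
&\leq k^{n+1}\int_\Pi G\,d\mu+\frac{k^n}{2}\sum_\Phi\gamma_\Phi+o(k^n).
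\end{split}\]
Therefore $K_{\cZ/\PP^1}\cdot\cL^n/n!\geq-\sum\gamma_\Phi$. Since $L^n=n!\Vol\Pi$, formulas (\ref{eq:DF}) and (\ref{eq:F}) give
\[ \Vol(\Pi)\bigl(\DF(\cZ,\cL)-\cF(f)\bigr)\geq
\sum_\Phi\beta_\Phi\Bigl(\int_\Phi G\,d\sigma-\gamma_\Phi\Bigr)+\sum_\Phi(1-\beta_\Phi)(e_\Phi-\gamma_\Phi). \]
As $0<\beta_\Phi<1$, both (ii) and (iii) follow from (\ref{eq:two-ineq}).
\end{proof}

\subsection{Reduction to one variable}

Now let $n=3$, with coordinates $(x,y,z)$. Call a set or a function \emph{symmetric} if it is invariant under the group $\Gamma$ of all sign changes of the coordinates. Write $t_+=\max(t,0)$.

Let $\Pi_\tau$ be a family of symmetric polytopes as in (\ref{eq:derivative}), having two facets in the planes $x=\pm a$. We call the other facets \emph{lateral}. Write the inequality of a lateral facet, in any normalization independent of $\tau$, as
\[ \alpha_1x+\alpha_2y+\alpha_3z\leq\lambda(\tau). \]
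For $0\leq s\leq a$ define
\begin{equation}\label{eq:E}
E(s,\tau)=\frac{1}{\Vol\Pi_\tau}\int_{\Pi_\tau}(|x|-s)_+\,d\mu,\qquad \Theta(s,\tau)=\frac{\partial E}{\partial\tau}(s,\tau).
\end{equation}
The next proposition applies an argument of B. Zhou and X. Zhu~\cite{ZhouZhu08} to the slices $x=\mathrm{const}$.

\begin{prop}\label{prop:slices}
Fix $\tau$ and suppose that
\begin{enumerate}
\item $3\dot\lambda>(\lambda-\alpha_1x)\frac{d}{d\tau}\log\Vol\Pi_\tau$ at every point of every lateral facet, and
\item on $[0,a)$ the function $\Theta(\cdot,\tau)$ is non-negative and has exactly one zero $x_0$.
\end{enumerate}
Then $\cF(f)\geq0$ for every continuous convex function $f$ on $\Pi_\tau$. If $f$ is symmetric, equality holds exactly when $f=c_0+c(|x|-x_0)_+$ for constants $c_0$ and $c\geq0$.
\end{prop}
\begin{proof}
Averaging over $\Gamma$ does not change $\cF(f)$, so we assume $f$ is symmetric. Write $f=f_0+f_1$ with $f_0=f(x,0,0)$. We have
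\[ f_0=f_0(0)+\int_{[0,a)}(|x|-s)_+\,d\nu(s) \]
for a non-negative measure $\nu$. By (\ref{eq:derivative}) $\cF(f_0)=\kappa\int\Theta\,d\nu$. This is non-negative, and is zero exactly when $\nu$ is supported at $x_0$.

On each slice $Q=\Pi_\tau\cap\{x=\mathrm{const}\}$ the function $f_1$ is convex and even, and vanishes at the center. So $0\leq f_1(tq)\leq tf_1(q)$ for $q\in Q$ and $0\leq t\leq1$. Let $d_e$ be the distance from the center to the line containing an edge $e$ of $Q$. Integrating along rays we get
\[ 3\int_Qf_1\leq\sum_e d_e\int_e f_1. \]
As $\tau$ increases, the edge $e$ moves outward with speed $d_e\dot\lambda/(\lambda-\alpha_1x)$. Let $m$ be the minimum of $\dot\lambda/(\lambda-\alpha_1x)$ over all lateral facets. The facets $x=\pm a$ make a non-negative contribution to $\cF(f_1)$, so integration over $x$ gives
\[ \cF(f_1)\geq\frac{\kappa}{\Vol\Pi_\tau}\Bigl(3m-\frac{d}{d\tau}\log\Vol\Pi_\tau\Bigr)\int_{\Pi_\tau}f_1\,d\mu. \]
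By (i) this is positive unless $f_1=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A family of polytopes}\label{subsec:family}

The construction depends on an integer $\Lambda\geq10$, on rational numbers $c_{ij}$, where $i=1,2$ and $j=1,\ldots,5$, satisfying
\begin{equation}\label{eq:c}
\sum_jc_{ij}=0,\qquad |c_{ij}|\leq\tfrac1{10},
\end{equation}
and on a rational $\delta>0$ which is small in terms of $\Lambda$. They will be chosen in Proposition~\ref{prop:exact}. Implied constants may depend on $\Lambda$, and estimates for polynomials are meant coefficientwise.

The polytopes depend on two variables $(h,\tau)$, with $h>0$ and $0\leq\tau\leq\delta h$. Put
\[ a=h+\tfrac{16}{25}\delta\tau,\qquad b=h+\tau, \]
and let $R$ be the rectangle $|x|\leq a$, $|z|\leq b$. With $r_1=\frac12$ and $r_2=\frac34$ define eleven linear forms
\[ \xi_{ij}=r_ih+j\Lambda\tau,\qquad \xi_*=\bigl(\tfrac12+\Lambda\delta\bigr)h+4\Lambda\tau. \]

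Each of these forms can be written $\xi=Aa+Bb$ with $B\neq0$. We attach to it the three affine functions of $(x,z)$
\begin{equation}\label{eq:ruler}
x-\xi,\qquad z-b+\frac{A+1}{B}(x-a),\qquad z+b+\frac{A-1}{B}(x+a).
\end{equation}
The zero lines of the last two pass through the corners $(a,b)$ and $(-a,-b)$ respectively. Their slopes do not depend on $(h,\tau)$, and they meet on the line $x=\xi$.

If $\xi=rh+v\tau$, these slopes are $1-(r\pm1)/v+O(\delta)$, and the lines meet at height $z=(r+(1-r^2)/v+O(\delta))h$. Since $v\geq10$, for small $\delta$ they meet in the interior of $R$. Moreover, each contains just one corner of $R$, and each stays in $|z|<b$ over the interval $|x|\leq h/2$. Let $\cA$ be the list of all the functions (\ref{eq:ruler}) together with their images under sign changes of $x$ and $z$.

Set $\psi(t,z)=4\bigl(t-4(b-|z|)\bigr)_+$ and define on $R$
\begin{equation}\label{eq:phi}
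\varphi=|z|+\delta\sum_{i,j}\sum_{\epsilon=\pm1}\Bigl[\bigl(\tfrac3{10}-c_{ij}\bigr)\psi(\epsilon x-\xi_{ij},z)+\tfrac3{10}\psi(\xi_{ij}-\epsilon x,z)\Bigr]+\delta^2\sum_{\ell\in\cA}|\ell|.
\end{equation}
This function is convex, piecewise linear, and even in $x$ and in $z$. It is strictly increasing in $|z|$, and it is not constant on the side $z=b$. So
\[ \rho=\varphi(a,b)-\varphi \]
is concave and non-negative on $R$, and vanishes only at the four corners. Our polytope is
\[ \Pi(h,\tau)=\{(x,y,z)\ :\ (x,z)\in R,\ |y|\leq\rho(x,z)\}. \]
It is symmetric, and $\Pi(h,\tau)=h\,\Pi(1,\tau/h)$. It has four facets in the planes $x=\pm a$ and $z=\pm b$. The remaining facets lie over the domains of linearity of $\rho$, and we call them \emph{roof facets}. We write $\Pi_\tau=\Pi(1,\tau)$.

For $h=1$ the slice of $\Pi_\tau$ at $x$ has area $2p(x,\tau)$, where $p=\int_{-b}^b\rho\,dz$.

\begin{lem}\label{lem:p}
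For $0\leq\tau\leq\delta$ and $0\leq x\leq a$ we have
\begin{equation}\label{eq:p}
p=w(\tau)-\delta\gamma x^2+\delta\sum_{i,j}c_{ij}(x-\xi_{ij})_+^2+\delta^2e(x,\tau),
\end{equation}
where
\begin{enumerate}
\item $\gamma=6+O(\delta)$ does not depend on $\tau$ or on the $c_{ij}$;
\item $w=b^2+O(\delta)$ is a quadratic polynomial in $\tau$, depending affinely on the $c_{ij}$;
\item $e$ is continuous, vanishes for $x\leq\frac12$, and does not depend on the $c_{ij}$. It is piecewise quadratic in $(x,\tau)$ with break points affine in $\tau$, and all the coefficients are $O(1)$.
\end{enumerate}
Moreover, $p(x,0)$ does not depend on the $c_{ij}$.
\end{lem}
\begin{proof}
For $t\leq4b$ we have $\int_{-b}^b\psi(t,z)\,dz=t_+^2$. Since $t_+^2+(-t)_+^2=t^2$, for $x\geq0$ the double sum in (\ref{eq:phi}) integrates to
\[ \sum_{i,j}\Bigl[\tfrac35(x^2+\xi_{ij}^2)-c_{ij}(x-\xi_{ij})_+^2\Bigr]. \]
There are ten terms, which accounts for $6x^2$.

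Next, $\int_{-b}^b|z-t|\,dz$ equals $b^2+t^2$ for $|t|\leq b$ and $2b|t|$ otherwise, while $|x-\xi|+|x+\xi|=2\xi$ for $|x|\leq\xi$. So on $|x|\leq\frac12$ the sum over $\cA$ integrates to an even quadratic polynomial in $x$ whose leading coefficient is independent of $\tau$. We absorb this polynomial in $w$ and $\gamma$, and $e$ is what remains. The term $2b\,\varphi(a,b)$ is a quadratic polynomial in $\tau$, and is also part of $w$.

The last statement follows from (\ref{eq:c}), because $\xi_{ij}=r_i$ when $\tau=0$.
\end{proof}

\subsection{The Futaki invariants}

Put $x_0=1/\sqrt5$, and note that $x_0<\frac12$. Let
\[ V(\tau)=\int_0^ap\,dx,\qquad V_1(\tau)=\int_0^axp\,dx. \]
By Lemma~\ref{lem:p} these are polynomials in $\tau$ of degree at most $3$ and $4$, depending affinely on the $c_{ij}$. We have $\Vol\Pi_\tau=4V$ and $V=b^2+O(\delta)$. Define $E$ and $\Theta$ by (\ref{eq:E}).

\begin{prop}\label{prop:exact}
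There is a $\Lambda$ with the following property. For every sufficiently small rational $\delta>0$, one can choose rational $c_{ij}$ satisfying (\ref{eq:c}) so that for all $\tau\in(0,\delta)$
\begin{equation}\label{eq:square}
\Theta(s,\tau)=\frac{\delta\gamma\dot V}{12V^2}\,(s^2-x_0^2)^2\quad\text{for }0\leq s\leq\tfrac12,
\end{equation}
and $\Theta(s,\tau)>0$ for $\frac12\leq s<a$.
\end{prop}
\begin{proof}
Let $U=w-\frac13\delta\gamma x_0^2$. For $0\leq s\leq\frac12$, (\ref{eq:p}) gives
\[\begin{split}
V\cdot(E+s)&=V_1+\tfrac12ws^2-\tfrac1{12}\delta\gamma s^4\\
&=\bigl(V_1+\tfrac1{12}\delta\gamma x_0^4\bigr)+\tfrac12Us^2-\tfrac1{12}\delta\gamma(s^2-x_0^2)^2.
\end{split}\]
So (\ref{eq:square}) will follow from the polynomial identities
\begin{equation}\label{eq:system}
V=\alpha U,\qquad V_1+\tfrac1{12}\delta\gamma x_0^4=\alpha'U,
\end{equation}
with constants $\alpha$ and $\alpha'$. We define these constants so that (\ref{eq:system}) holds at $\tau=0$. By Lemma~\ref{lem:p} they do not depend on the $c_{ij}$. Then (\ref{eq:system}) is a system of $3+4=7$ affine linear equations in the $c_{ij}$. Its coefficients are rational, since only $x_0^2=\frac15$ appears.

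As unknowns we use the eight moments
\[ m_{ik}=\sum_jc_{ij}(j\Lambda)^k,\qquad i=1,2,\quad k=1,\ldots,4. \]
Together with $\sum_jc_{ij}=0$ they determine the $c_{ij}$, by Vandermonde's determinant. Moreover $|c_{ij}|\leq C\Lambda^{-1}\max|m_{ik}|$ for an absolute constant $C$.

Put $P_l=\sum_{i,j}c_{ij}(1-\xi_{ij})^l$, so that
\[ P_l=\sum_{k=1}^l\binom lk(-\tau)^k\sum_i m_{ik}(1-r_i)^{l-k},\qquad l=3,4. \]
Integrating (\ref{eq:p}) we find
\begin{align*}
V&=U+\delta\bigl(\tfrac{16}{25}\tau b^2-\tfrac85+\tfrac13P_3\bigr)+O(\delta^2),\\
V_1+\tfrac1{12}\delta\gamma x_0^4&=\tfrac12U+\delta\bigl(\tfrac{16}{25}\tau b^2-\tfrac{32}{25}+\tfrac13P_3-\tfrac1{12}P_4\bigr)+O(\delta^2).
\end{align*}
Thus $\alpha=1-\frac85\delta+O(\delta^2)$ and $\alpha'=\frac12-\frac{32}{25}\delta+O(\delta^2)$. After division by $\delta$, the system (\ref{eq:system}) converges as $\delta\rightarrow0$ to
\begin{equation}\label{eq:limit}
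\begin{split}
\tfrac13P_3+\tfrac{16}{25}\tau b^2+\tfrac85(b^2-1)&=0,\\
\tfrac13P_3-\tfrac1{12}P_4+\tfrac{16}{25}\tau b^2+\tfrac{32}{25}(b^2-1)&=0,
\end{split}
\end{equation}
where $b=1+\tau$.

The numbers $1-r_1$ and $1-r_2$ are distinct and non-zero. So, one power of $\tau$ at a time, we see that $(m_{ik})\mapsto(P_3,P_4)$ maps onto the pairs of polynomials of degrees at most $3$ and $4$ with no constant term. Hence (\ref{eq:limit}) has rank seven and has a solution $(m^0_{ik})$. In terms of the moments (\ref{eq:limit}) does not involve $\Lambda$, so we can fix $\Lambda$ with $C\Lambda^{-1}\max|m_{ik}^0|<\frac1{10}$. Having maximal rank is an open condition. Therefore for small rational $\delta$ the system (\ref{eq:system}) has a rational solution $m_{ik}=m_{ik}^0+O(\delta)$, and the corresponding $c_{ij}$ satisfy (\ref{eq:c}). This proves (\ref{eq:square}).

It remains to prove positivity. Let a prime denote $\partial/\partial s$. From $E=V^{-1}\int_s^a(x-s)p\,dx$ we see that $\Theta$ is $C^{1,1}$ in $s$, and
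\begin{equation}\label{eq:boundary}
\Theta''=\frac{\partial}{\partial\tau}\Bigl(\frac pV\Bigr),\qquad\Theta(a,\tau)=0,\qquad\Theta'(a,\tau)=-\frac{16}{25}\delta\,\frac{p(a,\tau)}{V}.
\end{equation}
Now let $\delta\rightarrow0$. All limits below are uniform in $\tau\in(0,\delta)$. We have $V\rightarrow1$, $\dot V\rightarrow2$ and $p\rightarrow1$. By (\ref{eq:square}), $\delta^{-1}\Theta\rightarrow(s^2-\frac15)^2$ on $[0,\frac12]$. By (\ref{eq:p}), $\delta^{-1}\Theta''$ differs from the polynomial which represents it on $[0,\frac12]$ by
\[ -2\sum_im_{i1}^0(s-r_i)_++O(\delta). \]
So $\delta^{-1}\Theta$ converges in $C^1$ to a function
\[ \Theta_0(s)=\bigl(s^2-\tfrac15\bigr)^2+k_1\bigl(s-\tfrac12\bigr)_+^3+k_2\bigl(s-\tfrac34\bigr)_+^3. \]
By (\ref{eq:boundary}) we have $\Theta_0(1)=0$ and $\Theta_0'(1)=-\frac{16}{25}$. These two conditions determine the constants, and give $k_1=-\frac{128}{25}$ and $k_2=0$.

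The derivative of $(s^2-\frac15)^2/(s-\frac12)^3$ on $(\frac12,1]$ has the sign of $s^2-2s+\frac35$, which is negative there. The value of this ratio at $s=1$ is $\frac{128}{25}$. Hence $\Theta_0>0$ on $[\frac12,1)$. Since $\Theta_0'(1)<0$ and $\Theta(a,\tau)=0$, convergence in $C^1$ gives $\Theta>0$ on $[\frac12,a)$ for small $\delta$.
\end{proof}

From now on $\Lambda$ and the $c_{ij}$ are as in Proposition~\ref{prop:exact}, and $\delta$ is sufficiently small.

\subsection{The ample cone}

The function $\varphi$ fails to be locally affine along finitely many segments, which we call \emph{creases}. They are the following:
\begin{enumerate}
\item the segment $z=0$;
\item the zero lines of the functions in $\cA$;
\item the segments of slope $\pm\frac14$ running from the points $(\pm\xi_{ij},\pm b)$ to the sides $x=\pm a$.
\end{enumerate}
Their slopes, and the jumps of $\nabla\varphi$ across them, do not depend on $(h,\tau)$. Their positions are linear in $(h,\tau)$. So their pattern of incidences with each other and with $\partial R$ is constant for $\tau/h$ in some interval $(0,\tau_0)$. The polytopes $\Pi_\tau$ with $0<\tau<\tau_0$ thus have a common normal fan $\Sigma$.

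\begin{prop}\label{prop:rigid}
Every symmetric polytope with normal fan $\Sigma$ equals $\Pi(h,\tau)$ for some $(h,\tau)$ with $0<\tau<\delta h$. These polytopes form an open convex cone of dimension two, on which the support numbers are linear functions of $(h,\tau)$.
\end{prop}
\begin{proof}
Let $\Pi'$ be such a polytope. It has the same face lattice as the polytopes defining $\Sigma$, and corresponding faces are parallel. Let its vertical facets lie in the planes $x=\pm a$ and $z=\pm b$. The numbers $a,b$ determine $(h,\tau)$ by the formulas of Section~\ref{subsec:family}. Then $\Pi'$ is given over the rectangle $R$ by $|y|\leq\rho'(x,z)$, for an even concave piecewise linear function $\rho'$. The four vertices at which the upper and lower roofs meet each lie on two vertical facets. So $\rho'$ vanishes at the corners of $R$.

The subdivision of $R$ defined by $\rho'$ has the same combinatorics and the same edge directions as the original one. Each original crease is a chain of parallel edges, so it corresponds to a straight crease of $\rho'$ of the same slope. All incidences are preserved. We locate these creases in turn.

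The horizontal crease is $z=0$, by symmetry. A crease through a corner still passes through that corner, so it is the line given by (\ref{eq:ruler}) or one of its reflections. Each vertical crease passes through the intersection point of its two companions in (\ref{eq:ruler}). So the vertical creases lie at $x=\pm\xi_{ij}(h,\tau)$ and $x=\pm\xi_*(h,\tau)$. Finally, each crease of type (iii) starts at an end point of a vertical crease.

For small $\tau>0$ we have $\xi_{11}<\xi_{12}$ and $\xi_{15}<\xi_*$, and the order of the vertical creases is preserved. Therefore
\[ 0<\xi_{12}-\xi_{11}=\Lambda\tau,\qquad 0<\xi_*-\xi_{15}=\Lambda(\delta h-\tau). \]
So $0<\tau<\delta h$, and the function $\rho$ of Section~\ref{subsec:family} is defined for this $(h,\tau)$. The functions $\rho$ and $\rho'$ have the same creases and the same jumps of the gradient. Their difference is affine and vanishes at the corners, so $\Pi'=\Pi(h,\tau)$.

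The support numbers of the symmetric polytopes with fan $\Sigma$ form a convex cone, open in its linear span. We have shown that the linear map $\Pi'\mapsto(h,\tau)$ is injective on this cone. Its image has non-empty interior, and the last statement follows.
\end{proof}

Let $Z$ be the toric threefold with fan $\Sigma$. By Proposition~\ref{prop:rigid} the numbers $\dot\lambda_\Phi$ are rational constants and $\sum\dot\lambda_\Phi D_\Phi$ is $\Q$-Cartier. The vertical facets move outward as $\tau$ increases. By (\ref{eq:phi}) a roof facet has an inequality
\begin{equation}\label{eq:roof}
\alpha_1x\pm y+\alpha_3z\leq\lambda(\tau),\qquad\alpha_1=O(\delta),\quad\lambda=1+\tau+O(\delta).
\end{equation}
So all the $\dot\lambda_\Phi$ are positive. Let $\kappa=1/N$, with $N$ so divisible that each $\beta_\Phi:=\kappa\dot\lambda_\Phi$ is the reciprocal of an integer greater than one. This defines a toric pair $(Z,\Delta_Z)$, independent of the polarization, on which $\Gamma$ acts.

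\begin{prop}\label{prop:null}
Let $\Pi(h,\tau)$ be a symmetric polytope with fan $\Sigma$. Then $\cF(f)\geq0$ for all continuous convex $f$. If $f$ is symmetric, equality holds exactly when $f=c_0+c\,(|x|-hx_0)_+$ with $c\geq0$.
\end{prop}
\begin{proof}
By scaling we may assume $h=1$, so $0<\tau<\delta$. We apply Proposition~\ref{prop:slices}. Its hypothesis (ii) is Proposition~\ref{prop:exact}. On the facets $z=\pm b$, and on the roof facets by (\ref{eq:roof}), we have $\dot\lambda=1+O(\delta)$ and $\lambda-\alpha_1x=1+O(\delta)$. Also $\dot V/V=2+O(\delta)$. So hypothesis (i) reads $3>2+O(\delta)$.
\end{proof}

\subsection{Stability of the examples}

For $n\geq3$ let $Z_n=Z\times(\PP^1)^{n-3}$, where each $\PP^1$ carries the boundary $\frac12[0]+\frac12[\infty]$. This is a toric pair, and the group $\Gamma_n=(\Z/2)^n$ of sign changes acts on it. Let $(X,\Delta)$ be the quotient. It is klt, and the coefficients of $\Delta$ have the form $1-\frac1m$.

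We have $\Pic(X)_\Q=\Pic(Z_n)_\Q^{\Gamma_n}$. The polytope of an invariant ample class is symmetric once its barycenter is placed at the origin. So by Proposition~\ref{prop:rigid} $X$ has Picard number $n-1$, and every ample $\Q$-line bundle $L$ on $X$ has a polytope of the form
\[ \Pi=\Pi(h,\tau)\times[-t_4,t_4]\times\cdots\times[-t_n,t_n], \]
with $h,\tau$ and the $t_i$ rational. Put $s_0=hx_0$. This number is irrational.

Proposition~\ref{prop:null} holds for $\Pi$ as well. Indeed, on a product $\cF(f)$ is the sum, over the factors, of the average value of $\cF$ on the restrictions of $f$ to that factor. On an interval $\cF$ is positive on every non-constant even convex function. So $\cF\geq0$ on convex functions, and a symmetric convex $f$ with $\cF(f)=0$ depends only on $(x,y,z)$.

The following completes the proof of Theorem~\ref{thmint:main}.

\begin{thm}\label{thm:main}
For every ample $\Q$-line bundle $L$ on $X$, the polarized pair $(X,\Delta;L)$ is K-stable and is not uniformly K-stable.
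\end{thm}
\begin{proof}
For rational $s\in(0,a)$ the function $(|x|-s)_+$ defines a $\Gamma_n$-equivariant toric test configuration of $Z_n$. By Lemma~\ref{lem:quotient} it gives a test configuration of $X$ with invariants (\ref{eq:toric-tc}). As $s\rightarrow s_0$ we have $\MNA\rightarrow0$ by Proposition~\ref{prop:null}, while $\JNA$ has a positive limit. So $(X,\Delta;L)$ is not uniformly K-stable.

Now let $(\cX,\cL_{\cX})$ be a test configuration of $(X,L)$ with $\DF\leq0$. We must show that it is trivial. Lift it by Lemma~\ref{lem:quotient} and make a sufficiently divisible normalized base change. By Proposition~\ref{prop:BHJ} this gives a $\Gamma_n$-equivariant test configuration $(\cZ,\cL)$ of $Z_n$ with
\[ \DF(\cZ,\cL)=\MNA(\cZ,\cL)\leq0, \]
and it suffices to prove $\JNA(\cZ,\cL)=0$.

Let $f$ be the convex function of Proposition~\ref{prop:convex}. Then $0\leq\cF(f)\leq\DF(\cZ,\cL)\leq0$, so equality holds throughout. By Proposition~\ref{prop:null} the average of $f$ over $\Gamma_n$ is affine on each of the three regions into which the hyperplanes $x=\pm s_0$ cut $\Pi$. If a sum of convex functions is affine, then so is each of them. Hence
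\[ f=\ell+c_+(x-s_0)_++c_-(-x-s_0)_+ \]
with $\ell$ affine.

We do not yet know that $f$ is symmetric, because it depends on the choice of a monomial order. But Proposition~\ref{prop:convex}(iii) gives $\int_\Phi f\,d\sigma=-e_\Phi$, and the intersection numbers $e_\Phi$ are rational and $\Gamma_n$-invariant. So for every $g\in\Gamma_n$ the function $f-f\circ g$ has integral zero on every facet.

Take $g$ to be the sign change of a coordinate other than $x$. Each coordinate has positive integral on some facet, so $\ell$ does not involve that coordinate. Thus $\ell=c_0+c_1x$.

Let $\Phi_1$ be the facet $x=a$. Let $\Phi_2$ be a facet coming from a roof facet which lies between two of the vertical creases in $x\geq h/2$. Both are contained in $x>s_0$, and the $x$-coordinates $\bar x_1,\bar x_2$ of their barycenters are distinct rational numbers. Taking $g$ to be the sign change of $x$ we get
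\[ 2c_1\bar x_i+(c_+-c_-)(\bar x_i-s_0)=0,\qquad i=1,2. \]
Since $s_0\neq0$, this forces $c_1=0$ and $c_+=c_-=:c$. So $f=c_0+c(|x|-s_0)_+$, with $c\geq0$.

The mean values $c_0+c(\bar x_i-s_0)$ of $f$ on $\Phi_1$ and $\Phi_2$ are rational. Hence $c$ and $c_0-cs_0$ are rational. By Propositions~\ref{prop:convex}(i) and~\ref{prop:BHJ}(iii), $c_0=\min f$ is rational too. Since $s_0$ is irrational we conclude that $c=0$. So $f$ is constant and $\JNA(\cZ,\cL)=0$.
\end{proof}

We finish with the precise form of Theorem~\ref{thmint:metric}. Recall that Donaldson's toric K-energy~\cite{Don02} is
\[ \cM(u)=-\int_\Pi\log\det(u_{ij})\,d\mu+\Vol(\Pi)\,\cF(u). \]

\begin{thm}
Let $\Pi$ be the polytope of any ample $\Q$-line bundle on $X$. Let $u$ be a smooth function on the interior of $\Pi$ with positive definite Hessian. Then $u$ does not solve (\ref{eq:Abreu}). If $u$ is continuous on $\Pi$ and $\cM(u)$ is finite, then $u$ does not minimize $\cM$.
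\end{thm}
\begin{proof}
Let $\chi\geq0$ be a smooth function supported in $[-1,1]$ with integral one. Let $f_\epsilon$ be an even function of $x$ with $f_\epsilon''=\epsilon^{-1}\chi((|x|-s_0)/\epsilon)$. By (\ref{eq:square}) we have $\cF(f_\epsilon)=O(\epsilon^2)$.

On the other hand $u^{11}$ is positive, and it is bounded below on a small cube centered at an interior point of the slice $x=s_0$. So $\int_\Pi u^{11}f_\epsilon''\,d\mu$ is bounded below by a positive constant as $\epsilon\rightarrow0$. This contradicts (\ref{eq:Abreu}).

For the same reason, when $\epsilon$ is small,
\[ \cM(u+tf_\epsilon)-\cM(u)=-\int_\Pi\log(1+tu^{11}f_\epsilon'')\,d\mu+t\Vol(\Pi)\,\cF(f_\epsilon) \]
is negative for all sufficiently small $t>0$.
\end{proof}

\begin{rmk}
Proposition~\ref{prop:rigid} depends on the vertices at which more than three facets meet. On a toric resolution of $Z$, or even on a small $\Q$-factorialization, the facets can be moved independently and there is no reason for (\ref{eq:system}) to persist. A smooth counterexample to Conjecture~\ref{conj:generic} would need a different way of keeping the Picard number small.
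\end{rmk}

\end{document}
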